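# Characteristic classes and the formality of equivariant little disks operads

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the fibrewise little disks operad of an oriented vector bundle is rationally formal, and we do the same for towers and cubes of such operads. Besides formality of the base, the obstructions are the Euler class of the smallest bundle and the top Pontryagin classes of the normal bundles of odd rank. For a nonzero representation $V$ of any compact Lie group, we show that the little $V$-disks operad is equivariantly formal if and only if a maximal torus fixes a nonzero vector. This extends a theorem of Boavida de Brito, Cirici and Horel in odd dimensions and corrects it in even dimensions.

## 1. Introduction

### Definitions

Coefficients are rational, cdgas are $\mathbb Z$-graded, and $C^*(X)$ is Sullivan's cdga of polynomial forms. A diagram of cdgas is *formal* if a zigzag of natural quasi-isomorphisms joins it to its cohomology. A diagram of spaces is formal if its image under $C^*$ is. By rectification, formality can be checked in the $\infty$-category of diagrams of commutative algebras in $\mathrm D(\mathbb Q)$; see [BCH, Remark 2.3]. Tensor products are derived.

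Let $D_V$ be the little disks operad of a Euclidean space $V$, with $D_V(0)=*$. Let $\Omega$ be the Moerdijk–Weiss category of trees, and put $D_V(T)=\prod_{v\in T}D_V(|v|)$. For a Euclidean bundle $\xi$ over $B$, let $D_\xi(T)$ be the total space of the bundle with fibres $D_{\xi_b}(T)$. We call $D_\xi$ formal if the diagram $T\mapsto D_\xi(T)$ is formal, and similarly for diagrams of bundles.

If $\xi$ is the bundle over $BG$ associated with a representation $V$, then $D_\xi(T)=D_V(T)_{hG}$. Formality of $D_\xi$ is then *$G$-equivariant formality* of $D_V$ as defined in [BCH].

### Previous results

The operads $D_n$ are formal by Tamarkin [T], Kontsevich [K], Lambrechts–Volić [LV] and Fresse–Willwacher [FW]. The map $D_n\to D_{n+c}$ is formal for $c\ge2$ and not formal for $c=1$ [TW, FW]; see also [BH].

Khoroshkin and Willwacher [KW] give a real graph model of the $SO(n)$-action on $D_n$. It involves only the Euler class or the top Pontryagin class. They deduce that the *one-coloured* framed operad, which is a different diagram from ours, is formal over $\mathbb R$ for even $n$ and not formal for odd $n\ge3$; see also [Mo].

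The strongest equivariant formality statements I know are those of Boavida de Brito, Cirici and Horel [BCH]. They assert that $D_n$ and $D_n\to D_{n+c}$ are $O(n)$- and $SO(n)$-equivariantly formal for $n\ge3$ and $c\ge2$.

### New results

For a bundle $\nu$ of odd rank $2k+1$, put $\mathfrak p(\nu)=p_k(\nu)\in H^{4k}(B;\mathbb Q)$. In rank one, $\mathfrak p(\nu)=1$.

**Theorem A.** *Let $\xi,\nu_1,\dots,\nu_r$, with $r\ge0$, be oriented Euclidean bundles of positive rank over a connected CW complex $B$. For $J\subset\{1,\dots,r\}$ put $\xi_J=\xi\oplus\bigoplus_{i\in J}\nu_i$. The following are equivalent.*

1. *The cube $J\mapsto D_{\xi_J}$ is formal.*
2. *The tower $D_\xi\to D_{\xi\oplus\nu_1}\to\dots\to D_{\xi\oplus\nu_1\oplus\dots\oplus\nu_r}$ is formal.*
3. *$B$ is formal, the rational Euler class $e(\xi)$ is zero, and $\mathfrak p(\nu_i)=0$ for each $\nu_i$ of odd rank.*

No finiteness or nilpotence is assumed of $B$.

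**Theorem B.** *Let $G$ be a compact Lie group with maximal torus $\mathbb T$, and let $0\ne V\subset W$ be orthogonal representations.*

*(a) $D_V$ is $G$-equivariantly formal if and only if $V^{\mathbb T}\neq0$.*

*(b) If $V^{\mathbb T}\ne0$ and $\dim(W/V)^{\mathbb T}\neq1$, then $D_V\to D_W$ is $G$-equivariantly formal. The converse holds if $G$ preserves the orientations of $V$ and $W$, for instance if $G$ is connected.*

I do not prove the converse in (b) for orientation-reversing actions. Here are some special cases.

- $D_n$ is $O(n)$- or $SO(n)$-equivariantly formal **if and only if $n$ is odd**. So the assertions of [BCH] are false for even $n$. Section 2 gives a short proof of this and locates the error. For even $n$, formality does hold for $O(n-1)\times O(1)$.
- For $c\ge1$, the map $D_n\to D_{n+c}$ is $SO(n)\times SO(c)$-equivariantly formal if and only if $n$ is odd and $c$ is even. It is then formal for the full group $O(n)\times O(c)$.
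- For odd $n$ and odd $c\ge3$, this map is formal for $O(n)\times O(c-2)$ but not for $SO(n)\times SO(c-1)$.
- For a closed connected oriented manifold $M$ of positive dimension, $D_{TM}$ is formal if and only if $M$ is formal and $\chi(M)=0$.

The use of weights and additivity comes from [P, BH, BCH]. Here we give each coordinate plane an independent weight and each coordinate line a parity. This isolates exactly the classes in condition (3). The Pontryagin obstruction is a fibrewise analogue of the tripod obstruction of [TW], and we compute it directly. No formality theorem of [BCH] or [KW] is used.

## 2. The Euler obstruction

Write $S\xi$ for the sphere bundle of $\xi$.

**Proposition 2.1.** *Let $\xi$ be a Euclidean bundle of rank $n\ge1$, not necessarily orientable. If $D_\xi$ is formal, then $H^j(B)\to H^j(S\xi)$ is injective for $j<3n$. In particular $e(\xi\oplus\xi)=0$, and $e(\xi)=0$ if $\xi$ is oriented.*

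*Proof.* Start with the linear tree with vertices $1,2,3$. For $J\subset\{1,2,3\}$, form $T_J$ by giving each vertex in $J$ an extra input edge, capped by a nullary vertex. Contracting these edges makes $J\mapsto T_J$ a cube in $\Omega$.

The cube $D_\xi(T_J)$ is the product over $B$ of three copies of the map $D_\xi(2)\to D_\xi(1)$ that forgets a disk. This map is equivalent to $S\xi\to B$. So the total cofibre of the cube is the Thom space of $\xi^{\oplus3}$. Hence the total fibre of the cube of cochains has no cohomology below degree $3n$.

If the cube is formal, this total fibre is the totalization of
$$H^*(B)\to H^*(S\xi)^{3}\to H^*(S\xi\times_BS\xi)^{3}\to H^*(S\xi\times_BS\xi\times_BS\xi).$$
Its cohomology contains the kernel of the first map, in its original degrees. This proves injectivity. Both Euler classes vanish on $S\xi$, because of the tautological section. ∎

In the oriented case nullary operations are not needed. Two binary corollas glued along an edge give a square with total cofibre the Thom space of $\xi^{\oplus2}$. This gives injectivity for $j<2n$, which suffices.

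**The error in [BCH].** The quasi-isomorphisms in the proof of their Proposition 6.1 are not natural for the inclusion of an edge in a binary corolla. One composite in the naturality square sends the Euler class to $0$. The other sends it to $e\otimes1$, which is exact but nonzero.

## 3. Two formality criteria

A *weight grading* on a cdga is an extra grading by an abelian group. It is preserved by the differential and does not affect signs. A $\mathbb Z$-weighted diagram $A=\bigoplus_kA_k$ is *pure* if $H^k(A)$ has weight $k$ for all $k$. The first criterion is classical.

**Lemma 3.1.** *A pure diagram $A$ is formal. If it is a diagram of weighted algebras over a pure algebra $R$ with zero differential, the formality is $R$-linear.*

*Proof.* Use the zigzag $A\leftarrow\bigoplus_k\tau_{\le k}A_k\to H^*(A)$. ∎

For a single algebra, the next lemma is due to Milivojević–Stelzig–Zoller [MSZ]. We prove it for arbitrary diagrams, using the known principle that formality amounts to lifting the Euler derivation; compare [E].

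**Lemma 3.2.** *Let $A\to A'$ be a map of diagrams of cdgas that has a natural dg $A$-linear retraction $\rho$. If $A'$ is formal, so is $A$.*

*Proof.* We use the projective model structure. Derivations are natural, have degree zero, and commute with $d$.

Let $P$ be cofibrant and let $M\to N$ be a surjective quasi-isomorphism of $P$-modules. Then every derivation $P\to N$ lifts to $M$, because $P\ltimes M\to P\ltimes N$ is a trivial fibration.

Choose a trivial fibration $P\to A$ with $P$ cofibrant. Factor $P\to A'$ as a cofibration $j:P\to Q$ followed by a trivial fibration $q:Q\to A'$. Since $Q$ is cofibrant and formal, there is a quasi-isomorphism $g:Q\to H^*(Q)$, and it is necessarily surjective. Lift the derivation $x\mapsto|x|\,g(x)$ to a derivation $\theta'$ of $Q$.

The composite $\rho q\theta'j:P\to A$ is a derivation. Lift it to a derivation $\theta$ of $P$. Then $\theta$ acts on $H^k(P)$ as multiplication by $k$.

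Now form
$$P^\sharp=\Big(P[t,z^{\pm1}]\otimes\Lambda(h),\ \ d+h\,(\theta+\partial_t-z\partial_z)\Big),\qquad |t|=|z|=0,\quad |h|=1,$$
weighted by the exponent of $z$. Its weight $w$ part is the homotopy fibre of $\theta-w+\partial_t$ acting on $P[t]$. On $H^k(P)[t]$ this operator is bijective if $k\ne w$. If $k=w$, it is surjective with kernel $H^k(P)$.

Thus $P^\sharp$ is pure, and setting $t=h=0$, $z=1$ gives a quasi-isomorphism $P^\sharp\to P$. Apply Lemma 3.1. ∎

## 4. Independent weights

Let $V=\bigoplus_{a\in\mathcal A}V_a$ be a finite orthogonal sum of oriented planes and lines. Put
$$\mathbb T=\prod_aSO(V_a),\qquad R=H^*(B\mathbb T)=\mathbb Q[u_a:\dim V_a=2].$$
Let $\Gamma$ be the abelian group generated by symbols $\epsilon_a$, subject to $2\epsilon_a=0$ for each line. Give $u_a$ weight $\epsilon_a$. For $I\subset\mathcal A$ put $V_I=\bigoplus_{a\in I}V_a$ and $\epsilon_I=\sum_{a\in I}\epsilon_a$.

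**Proposition 4.1.** *The diagram $(I,T)\mapsto C^*(D_{V_I}(T)_{h\mathbb T})$, under $R\simeq C^*(B\mathbb T)$, has a model $A$ in $\Gamma$-weighted $R$-algebras with the following property. For $I\ne\emptyset$, the space*
$$H^*(A(I,T)\otimes_R\mathbb Q)=H^*(D_{V_I}(T))$$
*is spanned by classes of degree $j(\dim V_I-1)$ and weight $j\epsilon_I$, with $j\ge0$.*

### Standard inputs

Let $\mathrm{Op}$ be the $\infty$-category of one-coloured operads in spaces. Let $\mathcal F$ be its full subcategory of free operads on finitely many operations; this is an ordinary category. For $F\in\mathcal F$ put $P[F]=\mathrm{Map}(F,P)=\prod_gP(|g|)$, where $g$ runs over the generators. Sending a tree to the free operad on its vertices gives a functor $\Omega\to\mathcal F$. We will construct $A$ on all of $\mathcal F$, using three known facts.

**(F1)** $\mathrm{Op}$ is freely generated by $\mathcal F$ under sifted colimits, and these are computed aritywise [HTT, §§5.5.8–5.5.9]. So a functor on $\mathrm{Op}^{\mathcal A}$ that preserves sifted colimits is the left Kan extension of its restriction to $\mathcal F^{\mathcal A}$.

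**(F2)** The tensor product of $\infty$-operads preserves colimits in each variable [HA, §2.2.5]. Products of cubes induce equivalences $E_k\otimes E_l\simeq E_{k+l}$ for $k,l\ge0$ (Dunn–Lurie additivity [HA, 5.1.2.2]).

By the comparison of models [CM, HM], $\mathrm{Op}$ is the full subcategory of pointed $\infty$-operads whose colours are all equivalent. It is coreflective, with right adjoint the endomorphism operad of the base colour, and it is closed under $\otimes$. Forgetting the base point preserves sifted colimits. Hence $\otimes:\mathrm{Op}^{\mathcal A}\to\mathrm{Op}$ preserves sifted colimits.

**(F3)** Let $\mathfrak t(k)$ be the completed Drinfeld–Kohno Lie algebras, with generators $t_{ij}$. Their Maurer–Cartan spaces $M(k)=\mathrm{MC}_\bullet(\mathfrak t(k))$ form an operad of connected 1-types. A rational associator gives a morphism $f:D_2\to M$ in $\mathrm{Op}$ such that the induced maps $C^*_{CE}(\mathfrak t(k))\to C^*(D_2(k))$, from continuous Lie algebra cochains, are quasi-isomorphisms. See [T], [F, Chapter II.14] and [FW, Theorem B].

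### Proof of Proposition 4.1

**Step 1: one summand.** We construct a weighted model $K_a$ of $F\mapsto C^*(D_{V_a}[F]_{hSO(V_a)})$. For a line, take $H^0(D_{V_a}[F])$, weighted by the eigenvalue of the reflection.

For a plane we follow the idea of [Š]. The elements $z_k=\sum_{i<j}t_{ij}$ are central, and operadic composition sends $(z_k,z_l)$ to $z_{k+l-1}$. Let $E$ be the contractible simplicial group of polynomial 1-forms on simplices. Let $Z\simeq K(\mathbb Q,1)$ be its subgroup of closed forms. Then $\gamma\in Z$ acts on the operad $M$ by $\alpha\mapsto\alpha+\gamma z_k$. The action on $M(2)$ is simply transitive.

Choose a map of group objects $S^1\to Z$ such that $f$ matches the homotopy classes of the orbit loops in arity two. This map is a rational equivalence by (F3). We claim that $f$ can be made $S^1$-equivariant.

The space $\mathrm{Map}(D_2,M)$ is a 1-type. Since each $D_2(k)$ is connected, a loop at $f$ is determined by its values at one point of each $D_2(k)$. The spaces $M(0)$ and $M(1)$ are points. For $k\ge2$ we may take as our points the iterated composites of one binary operation. So a loop at $f$ is determined by its value in arity two.

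The orbit of $f$ under the conjugation action of $S^1$ is therefore null. Hence the Borel construction of the component of $f$ has universal cover $BS^1$, and so it has a section over $BS^1$. This section is the required equivariant structure.

Let $z\in\mathfrak t[F]=\prod_g\mathfrak t(|g|)$ have components $z_{|g|}$. Put
$$K_a(F)=C^*_{CE}(\mathfrak t[F])[u],\qquad d\phi=d_{CE}\phi+\phi(z)u\quad\text{for }\phi\in\mathfrak t[F]^*.$$
Give $u$ degree 2 and weight $\epsilon_a$. Give the dual of a Lie word of length $j$ the weight $j\epsilon_a$.

The Borel construction $M[F]_{hZ}$ is the quotient of $M[F]\times E$ by $(\alpha,\beta)\sim(\alpha+\gamma z,\beta-\gamma)$. The formulas $\phi\mapsto\phi(\alpha+\beta z)$ and $u\mapsto d\beta$ define a natural cdga map $K_a(F)\to C^*(M[F]_{hZ})$. Pull back along $f$ to obtain
$$K_a(F)\to C^*(D_2[F]_{hS^1}).$$
This is a map of bounded-below $\mathbb Q[u]$-modules. It is a quasi-isomorphism modulo $u$ by (F3), so it is a quasi-isomorphism. The element $u$ maps to a nonzero multiple of $u_a$.

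Let $E_0\subset D_{V_a}$ consist of the identity and the nullary operation. Restriction to $E_0$ is modelled by the weighted quotient $K_a\to K_a^0$. Here $K_a^0(F)=K_a(F)=H^*(BSO(V_a))$ if all generators of $F$ have arity at most one, and $K_a^0(F)=0$ otherwise.

**Step 2: additivity.** Put $(Q_a^I,K_a^I)=(D_{V_a},K_a)$ if $a\in I$, and $(Q_a^I,K_a^I)=(E_0,K_a^0)$ otherwise. We claim that
$$\bigotimes_aQ_a^I\simeq D_{V_I},$$
naturally in $I$ and equivariantly for $\prod_aO(V_a)$.

Let $P_I$ be the operad of disjoint self-embeddings of the product of the unit disks of all the $V_a$, of the form $(x_a)\mapsto(r_ax_a+b_a)$ with $r_a>0$ and $b\in V_I$. Products of embeddings give a strictly natural, equivariant pairing $\prod_aQ_a^I(k_a)\to P_I(\prod_ak_a)$.

Intersections of the operads of little disks, polydisks and cubes are again operads. By shrinking radii, they are all equivalent to configuration spaces via centres. These intersections identify our pairing with the one in (F2). They also give natural equivariant equivalences $P_I\leftarrow P_I\cap D_V\to D_{V_I}$. This proves the claim.

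By (F1) and (F2) there is a natural coend formula
$$D_{V_I}[F]\simeq\int^{(F_a)\in\mathcal F^{\mathcal A}}\ \prod_aQ_a^I[F_a]\times\Big(\bigotimes_aF_a\Big)[F].$$
Take homotopy orbits and then cochains. By the Künneth theorem, $C^*(D_{V_I}[F]_{h\mathbb T})$ is the end
$$\int_{(F_a)}\Big(\bigotimes_aK_a^I(F_a)\Big)^{(\bigotimes_aF_a)[F]},$$
where the exponent denotes the cotensor with a space.

Define $A(I,F)$ to be the same end, taken in $\Gamma$-weighted algebras. Each $\bigotimes_aK_a^I(F_a)$ has cohomology of finite type, so it is equivalent to the product of its weight pieces. The unweighted end is therefore $\prod_wA(I,F)_w$.

The unweighted end also has cohomology of finite type. Hence the comparison map $\bigoplus_wA(I,F)_w\to\prod_wA(I,F)_w$ is an equivalence, and $A$ is a weighted model. Its value on the initial operad is $R$, with the stated weights.

**Step 3: the weights.** Let $F_k$ be free on one operation of arity $k$. The cohomology of the cofibre of $R\to A(I,F_2)$ is free over $R$ on the shifted Thom class $x_I$, of degree $\dim V_I-1$. This class is homogeneous, since it spans the lowest cohomology group. We compute each component of its weight.

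- Let $V_a$ be a line. The $a$-component records the action of the reflection in $V_a$. This reflection negates $x_I$ exactly when $a\in I$.
- Let $V_a$ be a plane with $a\notin I$. In $K_a^0$ the negative weights vanish, and $u_a$ maps weight $j\epsilon_a$ isomorphically to weight $(j+1)\epsilon_a$ for $j\ge0$. Both properties pass to the end and to the cofibre. Since $x_I$ is not divisible by $u_a$, its $a$-component is $0$.
- Let $V_a$ be a plane with $a\in I$. Then $x_I$ restricts to $\pm u_ax_{I\setminus a}$, so its $a$-component is $\epsilon_a$.

Thus $x_I$ has weight $\epsilon_I$.

For $I\neq\emptyset$, a basis of $H^*(D_{V_I}(2))$ consists of $1$ and a homogeneous lift of $x_I$. The algebra $H^*(D_{V_I}[F])$ is generated by pullbacks along the maps that forget all but two disks in one factor. This is the theorem of Arnold and Cohen, and it is elementary in dimension one.

These maps come from morphisms $F_2\to F\sqcup F_0\leftarrow F$, of which the second induces an equivalence. So the pullbacks preserve weights, and the proposition follows. ∎

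## 5. Sufficiency in Theorem A

We use the following form of base change. Let $X\to Y$ be a fibration with $Y$ simply connected, whose fibre has finite-dimensional total cohomology. Then for any $Y'\to Y$,
$$C^*(X\times_YY')\simeq C^*(X)\otimes_{C^*(Y)}C^*(Y').$$
Indeed, the local system of fibrewise cochains is a finite extension of shifts of the constant system, for which the statement is clear.

Assume (3). Let $n_0$ be the rank of $\xi$ and $n_i$ the rank of $\nu_i$. Since $\mathfrak p=1$ in rank one, $n_i\ge2$ for $i\ge1$.

Split each $\mathbb R^{n_i}$ into planes and at most one line, indexed by a set $\mathcal A_i$. Apply Proposition 4.1 to $\mathcal A=\coprod_i\mathcal A_i$. Restrict $A$ to the subsets $\mathcal A_0\cup\bigcup_{i\in J}\mathcal A_i$, and write $A(J,T)$ for its values. If $n_0$ is odd, discard the parity of the line in $\mathcal A_0$ by setting its generator of $\Gamma$ equal to zero.

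**Step 1: a smaller base ring.** Put $w_i=\epsilon_{\mathcal A_i}$, and let $q_i$ be the product of the $u_a$ over the planes in $\mathcal A_i$. The subgroup $\Gamma'$ generated by the $w_i$ is free on those $w_i$ with $n_i\ge2$. If $n_0=1$, then $w_0=0$. So we can define $\lambda:\Gamma'\to\mathbb Z$ by
$$\lambda(w_0)=n_0-1,\qquad \lambda(w_i)=n_i\quad(i\ge1).$$

Let $R'\subset R$ and $A'\subset A$ be the parts with weight in $\Gamma'$. Then $R'$ is a polynomial ring, with one generator for each $i$ such that $n_i\ge2$:

| Case | Generator | Degree | $\lambda$-weight |
|---|---|---|---|
| $i=0$, $n_0$ odd | $q_0$ | $n_0-1$ | $n_0-1$ |
| $i=0$, $n_0$ even | $q_0$ | $n_0$ | $n_0-1$ |
| $i\ge1$, $n_i$ even | $q_i$ | $n_i$ | $n_i$ |
| $i\ge1$, $n_i$ odd | $q_i^2$ | $2n_i-2$ | $2n_i$ |

The square appears in the last row because $w_i$ has a nonzero parity component, whereas no element of $R$ does. The generators whose degree and $\lambda$-weight differ are exactly the universal classes $e(\xi)$ and $\mathfrak p(\nu_i)$ of condition (3). Let $R''$ be the quotient of $R'$ by these generators. It is pure for $\lambda$.

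Let $N$ be a weighted $R$-module with bounded-below cohomology. Its lowest cohomology group maps isomorphically onto that of $N\otimes_R\mathbb Q$. Suppose $H^*(N\otimes_R\mathbb Q)$ is finite-dimensional. Coning off lowest classes one at a time then shows that $N$ is a finite extension of free modules of rank one, indexed by a homogeneous basis of $H^*(N\otimes_R\mathbb Q)$.

By Proposition 4.1, $A(J,T)$ is therefore a finite extension of free modules on generators of
$$\text{degree }\ j\Big(n_0-1+\sum_{i\in J}n_i\Big)\quad\text{and weight }\ j\Big(w_0+\sum_{i\in J}w_i\Big).\tag{5.1}$$
These weights lie in $\Gamma'$. So the natural map of diagrams of algebras
$$A'\otimes_{R'}R\longrightarrow A\tag{5.2}$$
is an equivalence, because the corresponding map is one for each of these free modules.

**Step 2: purity.** Put $A''=A'\otimes_{R'}R''$. Each of its values is a finite extension of free $R''$-modules on the generators (5.1). For these generators, degree equals $\lambda$-weight.

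The connecting homomorphisms preserve weight and raise degree by one, so they vanish. Hence $A''$ is pure, and $H^*(A'')$ is objectwise free over $R''$. Lemma 3.1 gives $A''\simeq H^*(A'')$ as diagrams of $R''$-algebras.

**Step 3: the flag bundle.** Put $G=\prod_iSO(n_i)$ and $R_G=H^*(BG)$. Let $\tilde B=B\times_{BG}B\mathbb T$ be the flag bundle of the given bundles. Let $\mathcal C_B$ be the diagram $C^*(D_{\xi_J}(T))$, and let $\mathcal C_{\tilde B}$ be the corresponding diagram for the pulled-back bundles.

The ring $R_G$ is polynomial, and $R$ is a free $R_G$-module with a basis containing $1$. A map from a polynomial algebra with zero differential to a cdga is determined up to homotopy by its effect on cohomology. Since $B$ is formal, base change gives
$$C^*(\tilde B)\simeq H^*(B)\otimes_{R_G}R=:H.$$

Similarly, the map $R'\to C^*(\tilde B)\simeq H$ is homotopic to the map it induces on cohomology. By (3), that map factors through $R''$. Base change and (5.2) now give
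$$\mathcal C_{\tilde B}\simeq A\otimes_RC^*(\tilde B)\simeq A'\otimes_{R'}H\simeq A''\otimes_{R''}H\simeq H^*(A'')\otimes_{R''}H.$$
By freeness, the last tensor product is an ordinary one and has zero differential. So $\mathcal C_{\tilde B}$ is formal.

**Step 4: descent.** Choose cocycles on $B$ representing the characteristic classes. This makes $\mathcal C_B$ a strict diagram of $R_G$-algebras. Base change gives $\mathcal C_{\tilde B}\simeq\mathcal C_B\otimes_{R_G}R$, again an ordinary tensor product.

An $R_G$-linear retraction $R\to R_G$ induces a natural $\mathcal C_B$-linear retraction onto $\mathcal C_B$. By Lemma 3.2, $\mathcal C_B$ is formal. This proves (3) ⇒ (1). ∎

## 6. The Pontryagin obstruction

**Proposition 6.1.** *Let $\xi$ and $\nu$ be oriented bundles over a connected $B$, of ranks $m\ge1$ and $c$, with $c$ odd. If $D_\xi\to D_{\xi\oplus\nu}$ is formal, then $\mathfrak p(\nu)=0$.*

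Put $\zeta=\xi\oplus\nu$, $n=m+c$ and $s=(-1)^n$. We will show that the Arnold form defines a relative cohomology class that detects $\mathfrak p(\nu)$.

**Step 1: a finite subdiagram.** Let $N$ be a family of nonempty proper subsets of $\{1,2,3\}$ that are pairwise nested or disjoint. It defines a tree whose edges are a root and the members of $N$, with the minimal members capped by nullary vertices. Inclusions of families give morphisms in $\Omega$.

Write $i$ and $ij$ for the subsets $\{i\}$ and $\{i,j\}$. Let $\mathcal P$ be the poset of the following families, where $\{i,j,k\}=\{1,2,3\}$:
$$C=(1,2,3),\qquad T_k=(ij,1,2,3),\qquad O_k=(ij,k),\qquad(ij,i,k),\qquad(i,k).$$
Let $\mathcal Q$ consist of the first three types and $\mathcal Z$ of the last three. The nerve of $\mathcal Z$ is a circle with twelve vertices.

On $\mathcal P$ we replace $D_V$ by the Fulton–MacPherson model $X_V(N)=\prod_vFM_V(|v|)$, where $FM_V(0)=FM_V(1)=*$ [LV]. For disjoint $a,b\in N$, let $\theta_{ab}:X_V(N)\to S(V)$ be the direction from $b$ to $a$, measured at the vertex where their branches separate.

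This replacement is natural in isometric embeddings, as follows. A point of $D_V(N)$ is a system of disks with centres $x_a$, for $a\in N$. Consider the open subset of $D_V(N)\times X_V(N)$ on which
$$\langle\theta_{ab},x_a-x_b\rangle>0\quad\text{for all disjoint }a,b\in N.$$
It is functorial in $N$ and $V$.

Each fibre of its first projection is a product of open subsets of the manifolds with boundary $FM_V(|v|)$. The interior of each factor is a nonempty convex cone modulo translation and scaling. So this projection is a microfibration with contractible fibres, hence a weak equivalence [W, Lemma 2.2]. The equivalence $D_V(N)\to X_V(N)$ that takes centres at each vertex defines a section. So the second projection is also a weak equivalence.

We need two features of $X_V$.

- For $N\in\mathcal Z$ with maximal members $a,b$, the map $\theta_{ab}$ is a homeomorphism. The monodromy around $\mathcal Z$ is the antipodal map $\sigma$.
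- Write $2V=V^3/\text{diagonal}\cong V\oplus V$. Then $X_V(C)$ is the real oriented blow-up of $S(2V)$ along the three disjoint spheres $\{x_i=x_j\}=X_V(O_k)$. Its boundary is $\coprod_kX_V(T_k)$. Hence $\operatorname{hocolim}_{\mathcal Q^{op}}X_V\simeq S(2V)$, naturally in $V$.

All of this applies fibrewise to bundles.

**Step 2: an invariant.** For $N\in\mathcal Z$ with maximal members $a,b$, let $L(N)$ be the line in degree $n-1$ spanned by a symbol $\omega_{ab}=s\,\omega_{ba}$. This is a local system on $\mathcal Z$ with monodromy $s$.

Extend $L$ to $\mathcal P$ by left Kan extension. This is also the homotopy Kan extension, because each $\mathcal Z_{\le N}$ has contractible components. The space $L(C)$ has basis $\omega_{12},\omega_{23},\omega_{31}$. The space $L(T_k)$ has basis $\omega_{ij}$ and $\omega_{ik}=\omega_{jk}=\omega_{ij,k}$. Consider the Arnold element
$$\alpha=\omega_{12}\omega_{23}+\omega_{23}\omega_{31}+\omega_{31}\omega_{12}\in\operatorname{Sym}^2L(C).$$
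In $\operatorname{Sym}^2L(T_3)$ its first and last terms cancel, because $s(-1)^{n-1}=-1$. By cyclic symmetry, its image at each $T_k$ is $s\,\omega_{ij,k}^2$, which comes from $O_k$. We obtain an element
$$\big(\alpha,(s\,\omega_{ij,k}^2)_k\big)\in\lim_{\mathcal Q}\operatorname{Sym}^2L.\tag{6.1}$$

Let $f$ be any map of $\mathcal P$-diagrams of cdgas. Its homotopy fibre $\mathcal I_f$ is a diagram of nonunital cdgas containing $\ker f$. A morphism $\omega:L|_{\mathcal Z}\to\mathcal I_f|_{\mathcal Z}$ in the derived category extends uniquely to $\mathcal P$. Multiplication then gives $\operatorname{Sym}^2L\to\mathcal I_f$. Define
$$\kappa(\omega)\in H^{2n-2}(\operatorname{holim}_{\mathcal Q}\mathcal I_f)$$
to be the image of (6.1). This construction is invariant under quasi-isomorphisms of $f$, and $\kappa(t\omega)=t^2\kappa(\omega)$ for $t\in\mathbb Q$.

From now on $f$ is the restriction $C^*(X_\zeta)\to C^*(X_\xi)$. Let $y\in H^{c-1}(S\nu)$ be the Euler class of the vertical tangent bundle. For $c=1$, this means the sign function on $B\times S^0$. Let $\Phi$ be the Thom class of $\xi$.

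The inclusion $S\xi\to S\zeta\setminus S\nu$ is an equivalence. So the Thom isomorphism and Leray–Hirsch give
$$H^*(S\zeta,S\xi)=H^*(B)\,\Phi\ \oplus\ H^*(B)\,\Phi y.$$
The antipodal map acts by $-s$ on the first summand and by $s$ on the second. The second summand begins in degree $n-1$. By the Wang sequence of the circle $\mathcal Z$, the morphisms $\omega$ form a one-dimensional vector space, generated by $\Phi y$. Let $\kappa$ be the invariant of this generator.

**Step 3: computation of $\kappa$.** By Step 1 and the Thom isomorphism, $\kappa$ lies in
$$H^{2n-2}\big(S(2\zeta),S(2\xi)\big)\cong H^{2n-2}\big(S(2\zeta),S(2\zeta)\setminus S(2\nu)\big)\cong H^{2c-2}(S(2\nu)).$$
We compute its restriction to the open subset $X_\nu^\circ\subset S(2\nu)$ where the three points are distinct.

Represent $\Phi y$ by a cocycle $\omega$ that vanishes on $S\zeta\setminus S\nu$ and satisfies $\sigma^*\omega=s\omega$. Then $\kappa$ is represented by (6.1), with $\omega_{ab}=\theta_{ab}^*\omega$.

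For $N\in\mathcal Q$, let $Y(N)\subset X_\zeta(N)$ be the preimage of $S(2\zeta)\setminus S(2\nu)$. The homotopy colimit of $Y$ is this complement. The space $Y(C)$ is the union of the three open sets
$$Y^k=\{\theta_{ik}\notin\nu,\ \theta_{jk}\notin\nu\},$$
and $Y^k$ contains both $Y(T_k)$ and $X_\xi(C)$. On $Y(C)$ we use only the singular simplices that are small for this cover.

Each term of $\alpha$ vanishes on each $Y^k$, and $\omega_{ij,k}$ vanishes on $Y(O_k)$. So the same cocycle represents $\kappa$ relative to $Y$. On the interior of $X_\zeta(C)$, its three terms represent relative cup products.

The configurations whose projections to $\nu$ are distinct form a tubular neighbourhood of $X_\nu^\circ$, with fibre $2\xi$. On it, $[\omega_{ij}]=\Phi_{ij}y_{ij}$. Here $y_{ij}=\theta_{ij}^*y$, and $\Phi_{ij}$ is the pullback of $\Phi$ along the $\xi$-component of $x_i-x_j$.

The three products $\Phi_{12}\Phi_{23}$, $\Phi_{23}\Phi_{31}$ and $\Phi_{31}\Phi_{12}$ are the same Thom class of $2\xi$, because a linear map of order three preserves orientation. With this orientation,
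$$\kappa|_{X_\nu^\circ}=y_{12}y_{23}+y_{23}y_{31}+y_{31}y_{12}=-\mathfrak p(\nu).\tag{6.2}$$

The last equality is the modified Arnold relation of [BCH, §7]. Here is a proof. The $y_{ij}$ generate the cohomology of the fibre, so $H^*(X_\nu^\circ)$ is free over $H^*(B)$, with a basis containing $1$. By naturality and the splitting principle, we may take $B$ to be the classifying space of a maximal torus of $SO(c)$.

By freeness and the localization theorem, it suffices to check the equality on the fixed configurations. These lie on the fixed line. On each component, $y_{12},y_{23},y_{31}$ are equal to $\pm q$, where $q$ is the product of the torus weights, and the three signs are not all equal. The sum is therefore $-q^2=-\mathfrak p(\nu)$.

Since $H^*(B)\to H^*(X_\nu^\circ)$ is injective, (6.2) shows that $\kappa=0$ implies $\mathfrak p(\nu)=0$.

**Step 4: formality forces $\kappa=0$.** Suppose $D_\xi\to D_\zeta$ is formal. Then $e(\xi)=0$ by Proposition 2.1. By the Gysin sequences,
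$$H^{2n-2}(S(2\zeta))=H^{2n-2}(B)\longrightarrow H^{2n-2}(S(2\xi))$$
is injective. So $\kappa$ maps to zero in $H^*(S(2\zeta))$.

Let $\bar\omega\in H^{n-1}(S\zeta)$ be the class of $\omega$. Restricting the image of $\kappa$ to $X_\zeta(C)$ and $X_\zeta(O_k)$ gives
$$\bar\omega_{12}\bar\omega_{23}+\bar\omega_{23}\bar\omega_{31}+\bar\omega_{31}\bar\omega_{12}=0,\qquad\bar\omega^2=0.\tag{6.3}$$

The class $\bar\omega$ restricts to zero on $S\xi$. It is nonzero, because its fibre integral is $\pm2$. So the classes $\bar\omega_{ab}$ define a strict map $L\to\ker H^*(f)\subset\mathcal I_{H^*(f)}$ that is nonzero in the derived category. Its invariant is zero by (6.3).

By formality, $f$ is quasi-isomorphic to $H^*(f)$. So the invariant also vanishes on some nonzero morphism $L|_{\mathcal Z}\to\mathcal I_f|_{\mathcal Z}$. These morphisms form a line, so $\kappa=0$. By Step 3, $\mathfrak p(\nu)=0$. ∎

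## 7. Proofs of the theorems

**Proof of Theorem A.** Section 5 proves (3) ⇒ (1). Restriction to a maximal chain in the cube gives (1) ⇒ (2).

Assume (2). Evaluating at the tree with no vertices shows that $B$ is formal. Proposition 2.1 gives $e(\xi)=0$. Proposition 6.1, applied to each arrow of odd codimension, gives $\mathfrak p(\nu_i)=0$. ∎

**Proof of Theorem B.** Let $G^0$ be the identity component of $G$. The ring $H^*(BG^0)$ is polynomial, so $BG^0$ is formal. This ring also injects into the domain $H^*(B\mathbb T)$.

As a $\mathbb T$-representation, any real representation $U$ is a sum of planes with weights $\chi_j$, together with one trivial line if $\dim U$ is odd. In even dimension, $e(U)=\pm\prod_j\chi_j$. In odd dimension, $e(U)=0$ and $\mathfrak p(U)=\prod_j\chi_j^2$. Therefore, in $H^*(BG^0)$:

- $e(U)=0$ if and only if $U^{\mathbb T}\ne0$;
- $U$ has even dimension or $\mathfrak p(U)=0$ if and only if $\dim U^{\mathbb T}\ne1$.

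Theorem A now gives both sufficiency statements for $G^0$. For a $G$-space $X$, averaging over $G/G^0$ is a natural module retraction of $C^*(X_{hG})\to C^*(X_{hG^0})$. So Lemma 3.2 gives sufficiency for $G$.

If $V^{\mathbb T}=0$, then $e(V\oplus V)\in H^*(BG)$ restricts to $\pm\prod_j\chi_j^2\ne0$. By Proposition 2.1, $D_V$ is not equivariantly formal. This completes (a).

If $G$ preserves the orientations of $V$ and $W$, Theorem A applies to $B=BG$. Restricting condition (3) to $BG^0$ gives the converse in (b). ∎

## References

- **[BCH]** P. Boavida de Brito, J. Cirici, G. Horel, *Equivariant formality of the little disks operad*, arXiv:2501.03726.
- **[BH]** P. Boavida de Brito, G. Horel, *On the formality of the little disks operad in positive characteristic*, arXiv:1903.09191.
- **[CM]** D.-C. Cisinski, I. Moerdijk, *Dendroidal sets and simplicial operads*, J. Topol. 6 (2013).
- **[E]** C. Emprin, *Kaledin classes and formality criteria*, arXiv:2404.17529; *Formality transmission*, arXiv:2610.39767.
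- **[F]** B. Fresse, *Homotopy of Operads and Grothendieck–Teichmüller Groups*, AMS, 2017.
- **[FW]** B. Fresse, T. Willwacher, *The intrinsic formality of $E_n$-operads*, J. Eur. Math. Soc. 22 (2020).
- **[HA]** J. Lurie, *Higher Algebra*, 2017.
- **[HM]** V. Hinich, I. Moerdijk, *On the equivalence of Lurie's ∞-operads and dendroidal ∞-operads*, arXiv:2206.14033.
- **[HTT]** J. Lurie, *Higher Topos Theory*, Princeton, 2009.
- **[K]** M. Kontsevich, *Operads and motives in deformation quantization*, Lett. Math. Phys. 48 (1999).
- **[KW]** A. Khoroshkin, T. Willwacher, *Real models for the framed little $n$-disks operads*, J. Topol. (2025), arXiv:1705.08108.
- **[LV]** P. Lambrechts, I. Volić, *Formality of the little $N$-disks operad*, Mem. Amer. Math. Soc. 230 (2014).
- **[Mo]** S. Moriya, *Non-formality of the odd dimensional framed little balls operads*, arXiv:1609.06800.
- **[MSZ]** A. Milivojević, J. Stelzig, L. Zoller, *Formality is preserved under domination*, arXiv:2306.12364.
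- **[P]** D. Petersen, *Minimal models, GT-action and formality of the little disk operad*, Selecta Math. 20 (2014).
- **[Š]** P. Ševera, *Formality of the chain operad of framed little disks*, arXiv:0902.3576.
- **[T]** D. Tamarkin, *Formality of chain operad of little discs*, Lett. Math. Phys. 66 (2003).
- **[TW]** V. Turchin, T. Willwacher, *Relative (non-)formality of the little cubes operads and the algebraic Cerf lemma*, arXiv:1409.0163.
- **[W]** M. Weiss, *What does the classifying space of a category classify?*, Homology Homotopy Appl. 7 (2005).
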